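\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}{Construction}

\newcommand{\M}{\mathbb{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\begin{bsmallmatrix}#1&#2\\#3&#4\end{bsmallmatrix}}
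\renewcommand{\phi}{\varphi}
\renewcommand{\nsim}{\not\sim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\title{A short proof of the characterization of
\texorpdfstring{$\PSL_2$}{PSL2} over a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from the axioms, of the theorem of De Medts and
Rijcken that characterizes $\PSL_2(R)$ among local Moufang sets, for local rings
$R$ in which $2$ is invertible. The proof shows that one of their five hypotheses
is redundant. One of its lemmas also yields their construction of local Moufang
sets from a root group and a permutation.
\end{abstract}

\section{Introduction}

A \emph{local Moufang set} is a set with an equivalence relation, together with a
root group for each point, acting regularly on the points not equivalent to it.
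When the relation is equality, these are the Moufang sets of J.~Tits \cite{Tits}.
The model example is the projective line $\M(R)$ over a commutative local ring
$R$, with root groups in $\PSL_2(R)$. Over fields, this example was characterized
by T.~De Medts and R.~Weiss \cite{DW} in characteristic not $2$, and by
M.~Gr\"uninger \cite{Gr} in general.

Local Moufang sets are due to T.~De Medts and E.~Rijcken \cite{DR}; see also
\cite{Ri}. They consider special local Moufang sets with abelian root groups and
abelian Hua subgroup, in which twice a unit is a unit. From such an $\M$ they
build a local ring $R$ in which $2$ is invertible, and they prove that
$\M\cong\M(R)$ provided that a further identity, \eqref{eq:extra} below, holds
\cite[Theorems 5.15 and 5.20]{DR}. Their later characterization for local Jordan
pairs \cite{DR2} also carries an additional assumption.

In this paper, we prove the theorem of \cite{DR} without assuming
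\eqref{eq:extra}. Two observations make the proof short. First, a root group is a
\emph{cyclic} module over the commutative ring of endomorphisms generated by the
Hua subgroup, so it can be identified with that ring. No ring axioms have to be
checked, and the definition of the product by three cases disappears. Unique
$2$-divisibility and the fact that the $\mu$-maps are involutions, both proved
beforehand in \cite{DR}, are not needed to obtain the ring. Secondly, the action
of the root group $U_\infty$ on the class of $\infty$, which is what
\eqref{eq:extra} prescribes, is already determined: one can leave that class by an
element of $U_0$, apply a $\mu$-map, and return by an element of $U_0$. We call
this the gluing lemma.

Some ingredients are known. The elementary Lemmas~\ref{lem:basic} and
\ref{lem:special} are standard for Moufang sets and are essentially in \cite{DR}.
Lemma~\ref{lem:hua} is a symmetric variant of \cite[Lemma 5.3]{DR}, and its proof
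is the argument A.~Steinbach gave for rank one groups \cite[Lemma 2.1]{St}. The
root group of a special Moufang set was studied as a module for the Hua subgroup
by Y.~Segev and R.~Weiss \cite{SW}. Our construction of the ring adapts the
classical way of obtaining a field from Schur's lemma, with cyclicity in place of
irreducibility. We prove everything we use.

Section~\ref{se:2} contains the definitions and the gluing lemma. In
Section~\ref{se:3} we construct the ring (Theorem~\ref{thm:ring}) and prove the
characterization (Theorem~\ref{thm:main}). Section~\ref{se:4} is not needed for
this. It shows that the gluing lemma also gives the two general theorems that are
proved in \cite{DR} by means of quasi-inverses.

\section{Local Moufang sets and the gluing lemma}\label{se:2}

\subsection{Local Moufang sets}

\begin{notation}
Throughout, $(X,\sim)$ is a set with an equivalence relation having more than two
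classes. We write $\overline{x}$ for the class of $x$, $\overline{X}$ for the set
of classes, and $\Sym(X,\sim)$ for the automorphism group of $(X,\sim)$. Groups
and endomorphisms act on the right, and $g^h=h^{-1}gh$. Local rings are
commutative with $1$.
\end{notation}

\begin{definition}
A \emph{local Moufang set} $\M$ on $(X,\sim)$ is a family of \emph{root groups}
$U_x\leq\Sym(X,\sim)$, $x\in X$, generating a group $G$, such that for all
$x,y\in X$:
\begin{itemize}[leftmargin=10ex]
\item[(LM1)] if $x\sim y$, then $U_x$ and $U_y$ induce the same group on
  $\overline{X}$;
\item[(LM2)] $U_x$ fixes $x$ and is sharply transitive on
  $X\setminus\overline{x}$;
\item[(LM2$'$)] the group induced by $U_x$ is sharply transitive on
  $\overline{X}\setminus\{\overline{x}\}$;
\item[(LM3)] $U_x^g=U_{xg}$ for all $g\in G$.
\end{itemize}
An \emph{isomorphism} $\M\to\M'$ is a bijection $\phi\colon X\to X'$ that
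preserves equivalence in both directions and carries each permutation group $U_x$
onto $U'_{\phi(x)}$.
\end{definition}

\begin{example}
Let $R$ be a local ring with maximal ideal $\m$ and residue field $k$. The group
$\SL_2(R)$ acts transitively, through $\PSL_2(R)$, on the projective line
\[ \PP^1(R)=\{[1,r]\mid r\in R\}\cup\{[m,1]\mid m\in\m\}, \]
where $[a,b]$ is a row vector up to invertible scalars. Call two points
equivalent if they have the same image in $\PP^1(k)$. Put $0=[1,0]$,
$\infty=[0,1]$ and $U_\infty=\{\smat{1}{r}{0}{1}\mid r\in R\}$. The stabilizer of
$\infty$ is upper triangular and normalizes $U_\infty$, so we may define
$U_{\infty g}:=U_\infty^g$ for $g\in\SL_2(R)$. Then (LM3) is automatic, (LM2)
holds because $U_\infty$ acts on the points $[1,r]$ by translations, and (LM1)
and (LM2$'$) follow by reduction modulo $\m$. This local Moufang set is $\M(R)$.
\end{example}

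\subsection{The \texorpdfstring{$\mu$}{mu}-maps}\label{ss:mu}

Fix points $0\nsim\infty$ of $X$. Let $U,V\leq\Sym(X,\sim)$ fix $\infty$ and $0$
and be sharply transitive on $X\setminus\overline{\infty}$ and
$X\setminus\overline{0}$, respectively. In a local Moufang set, we always take
$U=U_\infty$ and $V=U_0$.

\begin{notation}\leavevmode
\begin{itemize}
\item For $x\nsim\infty$, define $\alpha_x\in U$ by $0\alpha_x=x$. For $x\nsim0$,
  define $\beta_x\in V$ by $\infty\beta_x=x$.
\item A \emph{unit} is a point equivalent to neither $0$ nor $\infty$.
\item We put $A:=X\setminus\overline{\infty}$ and $\m:=\overline{0}$, and we write
  $x+y:=x\alpha_y$ for $x,y\in A$.
\end{itemize}
\end{notation}

Since $\alpha_x\alpha_y=\alpha_{x+y}$, the set $A$ is a group isomorphic to $U$.
The subset $\m$ corresponds to the stabilizer of $\overline{0}$ in $U$, so it is a
subgroup, and $x\sim y\iff x-y\in\m$ for $x,y\in A$. The units form the complement
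of this proper subgroup. Hence they are closed under negation, and \emph{the units
generate $A$}.

\begin{definition}
The \emph{$\mu$-map} of a unit $a$ is $\mu_a:=\beta_{-a}\alpha_a\beta_a^{-1}$.
The \emph{Hua subgroup} is $H:=\langle\mu_a\mu_b\mid a,b\text{ units}\rangle$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $a$ be a unit.
\begin{enumerate}
\item $\mu_a$ interchanges $0$ and $\infty$, so it permutes the units; and
  $\mu_{-a}=\mu_a^{-1}$.
\item Suppose that conjugation by $\mu_a$ interchanges $U$ and $V$, as it does in
  a local Moufang set by \textnormal{(LM3)}. Then
  $\alpha_x^{\mu_a}=\beta_{x\mu_a}$ for $x\nsim\infty$, and
  $\beta_x^{\mu_a}=\alpha_{x\mu_a}$ for $x\nsim0$.
\item In a local Moufang set, $H$ acts on $(A,+)$ by automorphisms that
  preserve $\m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is read off from the definition. For (ii), $\alpha_x^{\mu_a}$ lies in $V$
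and maps $\infty$ to $x\mu_a$; the other formula is symmetric. Applying (ii) twice
gives $\alpha_x^h=\alpha_{xh}$ for $h=\mu_a\mu_b$. As $h$ also fixes
$\overline{0}$, this proves (iii).
\end{proof}

\begin{example}\label{ex:mu}
In $\M(R)$, write $r$ for $[1,r]$. Then $A=(R,+)$, the units are the invertible
elements, and for units $a,x$ we have
\begin{equation}\label{eq:matrices}
\alpha_a=\mat{1}{a}{0}{1},\quad \beta_a=\mat{1}{0}{a^{-1}}{1},\quad
\mu_a=\mat{0}{a}{-a^{-1}}{0},\quad x\mu_a=-a^2x^{-1}.
\end{equation}
\end{example}

We say that a map $f$ \emph{commutes with $g$ on $S$} if $f(xg)=f(x)g$ for all
$x\in S$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $U$ and $V$ each act on a set $Y$, and let $\mu_a$ act on $Y$ as the product
$\beta_{-a}\alpha_a\beta_a^{-1}$. Suppose that $f\colon X\to Y$ commutes with $U$
on $X\setminus\overline{\infty}$, with $V$ on $X\setminus\overline{0}$, and with
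every $\mu_a$ on the units. Then $f$ commutes with $U$ on all of $X$.
\end{lemma}
\begin{proof}
Let $x\sim\infty$ and let $a$ be a unit. As $x$ is equivalent to neither $0$ nor
$-a$, the point $y:=x\beta_{-a}^{-1}$ is a unit, and then so is $y\mu_a$. Hence
\[ f(x\alpha_a)=f(y\mu_a\beta_a)=f(y\mu_a)\beta_a=f(y)\mu_a\beta_a
   =f(x)\beta_{-a}^{-1}\mu_a\beta_a=f(x)\alpha_a . \]
This suffices, because these $\alpha_a$ generate $U$.
\end{proof}

\section{Special local Moufang sets and the projective line}\label{se:3}

\subsection{Identities for the \texorpdfstring{$\mu$}{mu}-maps}

\begin{definition}
A local Moufang set is \emph{special} if some $\mu$-map $\tau$ satisfies
$(-x)\tau=-(x\tau)$ for all units $x$.
\end{definition}

\begin{lemma}\label{lem:special}
Let $a$ and $x$ be units in a special local Moufang set. Then
\[ (-x)\mu_a=-(x\mu_a),\qquad a\mu_a=-a,\qquad
   \mu_a=\alpha_a\beta_{-a}\alpha_a . \]
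\end{lemma}
\begin{proof}
The first identity holds because $\mu_a\in\tau H$ and $H$ acts additively. Next,
write $a=b\tau$. By Lemma~\ref{lem:basic}(ii),
$\beta_a^{-1}=\alpha_{-b}^\tau=\beta_{(-b)\tau}=\beta_{-a}$. Hence
$\mu_a=\beta_{-a}\alpha_a\beta_{-a}$ and $a\beta_{-a}=\infty$, which gives
$a\mu_a=\infty\beta_{-a}=-a$. Therefore $\alpha_a^{\mu_a}=\beta_{-a}$, and so
$\mu_a=\alpha_a\mu_a\beta_{-a}^{-1}=\alpha_a\beta_{-a}\alpha_a$.
\end{proof}

The ring structure will come from three instances of the next identity.

\begin{lemma}\label{lem:hua}
In a special local Moufang set with $U$ abelian, let $x,y,z$ be units with
$x+y+z=0$. Then
\[ x\mu_y-y=x\mu_z-z . \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:special},
\[ x\mu_y-y=x\alpha_y\beta_{-y}=(-z)\beta_{-y}=\infty\beta_{-z}\beta_{-y}. \]
The right-hand side is symmetric in $y$ and $z$, because $V=U^\tau$ is abelian.
\end{proof}

\subsection{Constructing the ring}

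In this subsection, $\M$ is a local Moufang set satisfying the following
conditions from \cite{DR}:
\begin{itemize}[leftmargin=10ex]
\item[(R1)] $\M$ is special;
\item[(R2)] $U$ is abelian;
\item[(R3)] $H$ is abelian;
\item[(R4)] $2x:=x+x$ is a unit for every unit $x$.
\end{itemize}
Fix any unit $e$. Put $\tau:=\mu_e$, and $h_a:=\tau^{-1}\mu_a\in H$ for each unit
$a$. Let $E$ be the subring of $\End(A,+)$ generated by the action of $H$. By (R3),
it is commutative.

\begin{proposition}\label{prop:cyclic}
We have $A=2A=eE$.
\end{proposition}
\begin{proof}
Let $y$ be a unit. By (R4), Lemma~\ref{lem:hua} applies to $(y,y,-2y)$. Since
$y\mu_y=-y$, it gives $y\mu_{-2y}=-4y$. So $h:=\mu_y\mu_{-2y}\in H$ maps $y$ to
$4y$, and $y=4(yh^{-1})\in2A$. The units generate $A$, so $A=2A$.

Next, note that $e\mu_a=e\tau h_a=-eh_a$ for all units $a$. So if $y$ and $e+y$ are
units, then Lemma~\ref{lem:hua} for $(e,y,-e-y)$ reads
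\begin{equation}\label{eq:polar}
eh_{-e-y}=eh_y+e+2y,
\end{equation}
and hence $2y\in eE$. For an arbitrary unit $y$, one of $e+y$ and $e-y$ is a unit,
since their sum $2e$ is not in $\m$. Replacing $y$ by $-y$ if necessary, we again
get $2y\in eE$. Thus $2A\subseteq eE$.
\end{proof}

\begin{construction}\label{constr:ring}
The additive map $E\to A\colon r\mapsto er$ is onto by
Proposition~\ref{prop:cyclic}. It is injective, since $er=0$ implies
$Ar=eEr=erE=0$. We use it to transport the multiplication of $E$ to $A$, so that
$(er)\cdot(es)=ers$, and we call the resulting commutative ring $R$. Its identity
is $1=e$, and each $r\in E$ acts on $R$ as multiplication by $er$.
\end{construction}

\begin{theorem}\label{thm:ring}
The ring $R$ is local with maximal ideal $\m$, and $2$ is invertible in $R$.
Moreover, $\tau^2$ is the identity on $X$, each $h_a$ acts on $R$ as multiplication
by $a^2$, and
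\begin{equation}\label{eq:mu}
x\mu_a=-a^2x^{-1}\quad\text{for all units $a$ and $x$.}
\end{equation}
\end{theorem}
\begin{proof}
As $R=2R$, the element $2$ is invertible. Put $q(a):=eh_a$, so that $h_a$ is
multiplication by $q(a)$. Let $x$ be a unit and $t:=x\tau$. Then $x\mu_a=t\,q(a)$
for all units $a$; in particular, $t\,q(x)=-x$.

We claim that $xt=-1$. Replacing $x$ by $-x$ does not change $xt$, so we may assume
that $1+x$ is a unit. Lemma~\ref{lem:hua} for $(x,1,-1-x)$, followed by
\eqref{eq:polar}, gives
\[ t-1=t\,q(-1-x)+1+x=t\bigl(q(x)+1+2x\bigr)+1+x=t+2xt+1, \]
which proves the claim. So every unit $x$ is invertible, with $x\tau=-x^{-1}$. Now
$t\,q(x)=-x$ becomes $q(x)=x^2$, and \eqref{eq:mu} follows.

The proper subgroup $\m$ is invariant under $H$, hence under $E$, so it is an
ideal. Everything outside it is invertible, so $R$ is local with maximal ideal
$\m$. Finally, $\tau^2\in H$ acts on $R$ as multiplication by $e\tau^2=e$. So it
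fixes $R$ pointwise, and hence also $R\tau$; and $X=R\cup R\tau$.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\PSL_2(R)$}{PSL2(R)}}

\begin{theorem}\label{thm:main}
A local Moufang set $\M$ satisfies \textnormal{(R1)--(R4)} if and only if
$\M\cong\M(R)$ for a local ring $R$ in which $2$ is invertible. In that case, $R$
can be taken to be the ring of Construction~\ref{constr:ring}, for any choice of
the unit $e$.
\end{theorem}
\begin{proof}
Consider first $\M(R)$ with $2$ invertible. As $\SL_2(R)$ is transitive on pairs of
non-equivalent points, we may use the standard $0$ and $\infty$. Then (R1)--(R4)
are clear from Example~\ref{ex:mu}; for (R3), note that a product of two $\mu$-maps
is diagonal.

Now assume (R1)--(R4), let $R$ be as in Construction~\ref{constr:ring}, and put
$T:=\smat{0}{1}{-1}{0}$. Define $\phi\colon X\to\PP^1(R)$ by
\[ \phi(r):=[1,r],\qquad \phi(r\tau):=[1,r]T=[-r,1]\qquad(r\in R). \]
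The two formulas overlap exactly on the units, where they agree because
$r\tau=-r^{-1}$. The map $\phi$ sends $R$ bijectively to the points $[1,r]$, and
$\overline{\infty}=\m\tau$ bijectively to the class of $[0,1]$. Since
$r\sim s\iff r-s\in\m$, it preserves equivalence in both directions. As $\tau^2$
and $T^2$ act trivially, we have $\phi(x\tau)=\phi(x)T$ for all $x\in X$.

Let $\alpha_r\in U$ act on $\PP^1(R)$ as $\smat{1}{r}{0}{1}$, and let
$\alpha_r^\tau\in V$ act as $\smat{1}{0}{-r}{1}$, the conjugate of this matrix by
$T$. Then $\phi$ commutes with $U$ on $R$, and therefore with $V$ on
$R\tau=X\setminus\overline{0}$. For a unit $a$ we have
$\beta_a=\alpha_{-a^{-1}}^\tau$, so $\alpha_a$, $\beta_a$ and $\mu_a$ act by the
matrices in \eqref{eq:matrices}. By \eqref{eq:mu}, $\phi$ thus commutes with
$\mu_a$ on the units. The gluing lemma now shows that $\phi$ commutes with $U$ on
all of $X$.

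So $\phi$ carries $U_\infty$ onto $U_{[0,1]}$ and $\tau$ to $T$. Every point of $X$
has the form $\infty\tau\alpha_r$ or $\infty\tau\alpha_r\tau$. Hence, by (LM3),
$\phi$ carries each $U_x$ onto $U_{\phi(x)}$.
\end{proof}

To recover the exact statement of \cite[Theorem 5.20]{DR}, we check that our ring
is the one used there. The addition is the same, and so are the maps $h_a$,
because $\tau^{-1}=\tau$. The product of $x$ and $y$ is defined in \cite{DR} as
$xR_y/2$, where $R_y\in\End(A,+)$ is given by
\[ R_y:=\begin{cases}
h_{e+y}-h_y-1 & \text{if $y$ and $e+y$ are units,}\\
-h_{y-e}+1+h_y & \text{if $y$ is a unit and $e+y$ is not,}\\
h_{2e+y}-h_{e+y}-h_{-2e}+1 & \text{if $y\in\m$.}
\end{cases} \]

\begin{corollary}
Assume \textnormal{(R1)--(R4)}. Then $xR_y=2xy$ for all $x,y\in R$, so $R$ is the
ring constructed in \textnormal{\cite{DR}}. The additional hypothesis made there,
\begin{equation}\label{eq:extra}
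x\mu_e\alpha_y=yR_x\alpha_{-2e}\mu_eR_x\mu_e
\quad\text{for all $x\sim0$ and $y\nsim\infty$,}
\end{equation}
holds automatically.
\end{corollary}
\begin{proof}
Since $h_a$ is multiplication by $a^2$, the first claim amounts to
\[ (1+y)^2-y^2-1=-(y-1)^2+1+y^2=(2+y)^2-(1+y)^2-4+1=2y . \]
The right-hand side of \eqref{eq:extra} is therefore
$\bigl(x(1-xy)^{-1}\bigr)\tau$, and $\phi$ maps both sides to $[-x,1-xy]$.
\end{proof}

\section{Two further uses of the gluing lemma}\label{se:4}

\subsection{Equivariant maps}

We return to the setting of Section~\ref{ss:mu}. In particular, $U$ need not be
abelian.

\begin{proposition}\label{prop:equiv}
Suppose that every $\mu$-map interchanges $U$ and $V$ by conjugation. Let
$\langle U,V\rangle$ act on a set $Y$, and let $p,q\in Y$ be fixed by $U$ and $V$
respectively, and interchanged by every $\mu$-map. Then
\[ f(x):=q\alpha_x\quad(x\nsim\infty),\qquad f(x):=p\beta_x\quad(x\nsim0) \]
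defines a $\langle U,V\rangle$-equivariant map $f\colon X\to Y$.
\end{proposition}
\begin{proof}
The formulas agree at a unit $a$, since $q\alpha_a\beta_a^{-1}=q\mu_a=p$. By its
definition, $f$ commutes with $U$ on $X\setminus\overline{\infty}$ and with $V$ on
$X\setminus\overline{0}$. It commutes with $\mu_a$ everywhere: for $x\nsim\infty$,
Lemma~\ref{lem:basic}(ii) gives
\[ f(x)\mu_a=q\mu_a\alpha_x^{\mu_a}=p\beta_{x\mu_a}=f(x\mu_a), \]
and the case $x\nsim0$ is symmetric. By the gluing lemma, $f$ commutes with $U$,
and hence with $V=U^{\mu_a}$, on all of $X$.
\end{proof}

\subsection{The construction \texorpdfstring{$\M(U,\tau)$}{M(U,tau)}}

\begin{construction}[\cite{DR}]
Let $U\leq\Sym(X,\sim)$ satisfy (LM2) and (LM2$'$) at a point $\infty$. Let
$\tau\in\Sym(X,\sim)$ interchange $\infty$ with a point $0\nsim\infty$, and put
$V:=U^\tau$, so that $\beta_x=\alpha_{x\tau^{-1}}^\tau$. We write $\M(U,\tau)$ for
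the family of groups
\[ U_x:=V^{\alpha_x}\quad(x\nsim\infty),\qquad
   U_x:=U^{\beta_x}\quad(x\sim\infty). \]
In this setting, the \emph{Hua map} of a unit $a$ is $\tau\alpha_a\beta_a^{-1}u_a$,
where $u_a:=\alpha_{\infty\beta_a^{-1}}^{-1}\in U$.
\end{construction}

\begin{theorem}[{\cite[Theorem 4.6]{DR}}]
The family $\M(U,\tau)$ is a local Moufang set if and only if every Hua map
normalizes $U$.
\end{theorem}
\begin{proof}
The Hua map of $a$ conjugates $U$ to $V^{\mu_au_a}$, so it normalizes $U$ if and
only if $V^{\mu_a}=U$. As $\mu_{-a}=\mu_a^{-1}$, the condition says that every
$\mu$-map interchanges $U$ and $V$. This is necessary by (LM3).

Conversely, let $G=\langle U,V\rangle$ act on its subgroups by conjugation, and
apply Proposition~\ref{prop:equiv} with $p=U$ and $q=V$. Then $f(x)=U_x$, and the
equivariance of $f$ is (LM3). Since $G$ is transitive on $X$, (LM2) and (LM2$'$)
pass from $\infty$ to all points. Finally, if $x\sim y$, choose $z\nsim x$ and
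$g\in U_z$ with $xg=y$. By (LM2$'$), $g$ is trivial on $\overline{X}$, so
$U_y=U_x^g$ gives (LM1).
\end{proof}

\subsection{The two-point stabilizer}

\begin{theorem}[{\cite[Theorem 3.7]{DR}}]
In a local Moufang set, let $\tau$ be a $\mu$-map and let $V^\circ$ be the kernel
of the action of $V$ on $\overline{X}$. Then $G=VHU\cup VH\tau V^\circ$, and the
stabilizers of $0$ and of $(0,\infty)$ are $G_0=VH$ and $G_{0,\infty}=H$.
\end{theorem}
\begin{proof}
Every root group has the form $V^{\alpha_x}$ or $U^{\beta_x}$, so
$G=\langle U,V\rangle$. As $H$ normalizes $V$, the set $K:=VH$ is a subgroup of
$G_0$. Let $G$ act on the right cosets of $K$, and put $q=K$ and $p=K\tau$.
Proposition~\ref{prop:equiv} applies, because $\tau U\tau^{-1}=V$ and
$\mu_a\tau^{-1},\tau\mu_a\in H$. It gives $Kg=f(0g)$ for all $g\in G$. In
particular $G_0=K$, and then $G_{0,\infty}=H$, since only the identity of $V$ fixes
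$\infty$. For arbitrary $g$, put $x=0g$. If $x\nsim\infty$, then
$g\in K\alpha_x$. If $x\sim\infty$, then $g\in K\tau\beta_x$, and
$\beta_x\in V^\circ$ by (LM2$'$).
\end{proof}

\end{document}
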